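\documentclass[12pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Frobenius theorem for singular
Lipschitz~distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Montanari and Morbidelli that the
orbits of a finite type family of locally Lipschitz vector fields are
$C^{1,1}$ integral manifolds. One Gronwall estimate yields both the existence
of integral manifolds and the constancy of the rank along them, with no
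mollification and no commutation of flows.
\end{abstract}

\section{Introduction and main result}

Let $Y_1,\dots,Y_q$ be locally Lipschitz vector fields in $\R^n$. We regard
them as the columns of an $n\times q$ matrix $Y$ and write $P_x$ for the range
of $Y(x)$. The dimension of $P_x$ is allowed to depend on $x$.

For smooth fields of constant rank, the Frobenius theorem gives integral
manifolds of the distribution $P$ as soon as the brackets $[Y_j,Y_k]$ take
values in $P$. For variable rank, Hermann \cite{Hermann} reached the same
conclusion under a \emph{finite type} condition, which controls the
coefficients needed to express the brackets in terms of the fields.

The candidates for maximal integral manifolds are the orbits. Call a Lipschitz
path $\eta:[0,T]\to\R^n$ \emph{subunit} if $\dot\eta=Y(\eta)c$ almost
everywhere for some measurable $c:[0,T]\to\R^q$ with $\abs{c}\le1$. The
Carnot--Carath\'eodory distance $d(x,y)\in[0,\infty]$ is the infimum of the
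times $T$ in which a subunit path goes from $x$ to $y$. The \emph{orbit} of
$x$ is
\[
 \O^x:=\{y\in\R^n: d(x,y)<\infty\},
\]
and $\tau_d$ is the topology that $d$ induces on it.

Lipschitz distributions of constant rank were integrated by Simi\'c
\cite{Simic}, Rampazzo \cite{Rampazzo} and Hill and Taylor \cite{HillTaylor},
among others. The case of variable rank is the following theorem of Montanari
and Morbidelli \cite[Theorem~1.1]{MM}, of which this note gives a new proof.

\begin{theorem}\label{main}
Let $Y_1,\dots,Y_q$ be locally Lipschitz vector fields in $\R^n$. Suppose that
each bounded open set $\Omega\subset\R^n$ admits a constant $C_\Omega$ such
that, for all $j$ and $k$,
\begin{equation}\label{hyp}
 [Y_j,Y_k](x)\in\{Y(x)c:\abs{c}\le C_\Omega\}
 \quad\text{for a.e. }x\in\Omega.
\end{equation}
Then every orbit $\O$, endowed with $\tau_d$, is a connected $C^{1,1}$
immersed submanifold of $\R^n$, and $T_y\O=P_y$ at every $y\in\O$.
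\end{theorem}

The difficulty is that \eqref{hyp} holds only almost everywhere, while an
orbit may lie entirely in the exceptional set and need not have any neighbors
of its own dimension.

\begin{example}[from \cite{MM}]\label{example}
In $\R^2$ take $Y_1=\p_1+2\abs{x_1}\p_2$ and
$Y_2=\bigl|x_2-x_1\abs{x_1}\bigr|\,\p_2$, whose bracket vanishes almost
everywhere. The orbit of the origin is the curve $x_2=x_1\abs{x_1}$, at no
point of which is $Y_2$ differentiable. The other two orbits are open.
\end{example}

We end the introduction by comparing the proofs. The one in \cite{MM} selects
measurable coefficients in \eqref{hyp}, mollifies the fields, and controls the
error by a Friedrichs-type commutator estimate. It then has two stages. First,
wedge products are differentiated along subunit paths to show that the rank is
constant on orbits. Second, an integral formula of Rampazzo and Sussmann
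\cite{RamSus} is used to show that certain flows commute on the orbit. Yao
\cite[Theorem~2]{Yao} later obtained $C^1$ leaves for log-Lipschitz fields.
That result covers a wider class of fields and rests on a calculus of products
of generalized functions in H\"older--Zygmund spaces.

Here we split the family, near a point $x_0$ of rank $p$, into $p$ fields $V$
in graph form and remainders $W$ that vanish at $x_0$. Integrating $V$ along
rays from a nearby point $z$ gives a $p$-dimensional Lipschitz surface
$\Phi_z$. For almost every $z$ the ordinary chain rule is valid almost
everywhere on it. As Example~\ref{example} shows, $\Phi_z$ need not be an
integral manifold. However, its two defects obey a closed linear differential
inequality, which gives
\[
 \abs{D\Phi_z-V(\Phi_z)}+\abs{W(\Phi_z)}\le C\abs{z-x_0}.
\]
Letting $z\to x_0$ produces an integral manifold through $x_0$
(Subsection~\ref{local}). These manifolds are the chart domains of the orbit
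(Subsection~\ref{global}), and the constancy of the rank comes out as a
consequence.

The ingredients have precedents. The splitting of the generators is standard
in the smooth and analytic theories; compare Nagano \cite{Nagano}. Integration
along rays, with a linear equation for the defect, is a classical proof of the
constant-rank theorem \cite[(10.9.4)]{Dieudonne}. Hosoya carried the ray method
over to Lipschitz equations of codimension one, perturbing the data to avoid
the exceptional null set; see \cite[Section~7.2]{Hosoya} and the references
given at \cite[Lemma~2]{Hosoya2}. Computations along almost every trajectory
also underlie the commutation results of \cite{CT,RST}. The passage from local
integral manifolds to orbits follows the usual scheme, as in \cite{MM}. What
this note adds is the joint estimate of the two defects, which makes the ray
method work for Lipschitz fields of variable rank.

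\section{Proof of the main result}

\paragraph{Notation.}
Vector fields are identified with maps into $\R^n$, so that
$[X,Z]=DZ\,X-DX\,Z$ wherever $X$ and $Z$ are both differentiable. We use the
theorems of Rademacher and Fubini, the Lipschitz dependence of the solutions of
a Lipschitz ODE on initial data and parameters, and Gronwall's inequality in
the following form: if $f:[0,T]\to\R^m$ is Lipschitz, then
\begin{equation}\label{gronwall}
 \abs{\dot f}\le C\abs{f}\ \text{ a.e.}
 \quad\Longrightarrow\quad
 \abs{f(t)}\le e^{CT}\abs{f(s)}\ \text{ for all }s,t\in[0,T].
\end{equation}

Fix a point $x_0$, which we translate to the origin, and let $p:=\dim P_0$.
Relabel the fields so that the columns of $Y':=(Y_1,\dots,Y_p)$ at the origin
form a basis of $P_0$. Choose a linear map $\pi:\R^n\to\R^p$ with
$\pi Y'(0)=I$, and an open ball $B$ centered at the origin on whose closure
$\pi Y'$ is invertible. On $B$ define the matrices
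\[
 V:=Y'(\pi Y')^{-1},\qquad W:=(I-V\pi)Y.
\]
Their columns $V_1,\dots,V_p$ and $W_1,\dots,W_q$ are linear combinations of
the $Y_j$ with coefficients that are Lipschitz on $B$. Moreover
\begin{equation}\label{split}
 \pi V=I,\qquad \pi W=0,\qquad W(0)=0.
\end{equation}
The last identity holds because $I-V(0)\pi$ annihilates the columns of
$V(0)=Y'(0)$, which span $P_0$. If $p=0$, we read $\R^p=\{0\}$, $V\pi=0$ and
$W=Y$; the next two lemmas are then trivial. The letter $C$ denotes constants
that depend only on the fields and on the choices just made.

\subsection{An integral manifold through each point}\label{local}

The hypothesis \eqref{hyp} is used only in the following lemma.

\begin{lemma}\label{bracket}
There is a Borel null set $N\subset B$ such that, on $B\setminus N$, the
matrices $V$ and $W$ are differentiable and
\[
 \abs{[V_i,V_j]}+\abs{[V_i,W_k]}\le C\abs{W}
 \quad\text{for all $i,j\le p$ and $k\le q$.}
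\]
\end{lemma}

\begin{proof}
Let $Z$ be one of these brackets. By Rademacher's theorem, \eqref{hyp} and the
Leibniz rule
\[
 [aY_r,bY_s]=ab\,[Y_r,Y_s]+a(Y_rb)Y_s-b(Y_sa)Y_r,
\]
at almost every point of $B$ we have $Z=Yc$ for some vector $c$ with
$\abs{c}\le C$. Since $\pi V$ and $\pi W$ are constant, $\pi Z=0$. Hence
$Z=(I-V\pi)Z=Wc$ at that point.
\end{proof}

\begin{lemma}\label{leaf}
There are an open ball $U\subset\R^p$ centered at the origin and a $C^{1,1}$
map $\Phi:U\to B$ such that $\Phi(0)=0$ and, for all $u\in U$,
\begin{equation}\label{eqleaf}
 \pi\Phi(u)=u,\qquad D\Phi(u)=V(\Phi(u)),\qquad W(\Phi(u))=0.
\end{equation}
In particular, $D\Phi(u)$ is injective and its range is $P_{\Phi(u)}$.
\end{lemma}

\begin{proof}
Choose open balls $U\subset\R^p$ and $Q\subset\R^n$, centered at the origins,
so small that for $(u,z)\in U\times Q$ the solution $\gamma=\gamma(t,u,z)$ of
\begin{equation}\label{ode}
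 \gamma(t,u,z)=z+\int_0^tV(\gamma(s,u,z))\,u\,ds
\end{equation}
exists and stays in $B$ for $0\le t\le1$. The map $\gamma$ is Lipschitz in
$(t,u,z)$. Put $\Phi_z(u):=\gamma(1,u,z)$ and $\Phi:=\Phi_0$. Then
$\Phi(0)=0$, and $\pi\Phi(u)=u$ because $\pi V=I$.

\smallskip\noindent\emph{Step 1: generic trajectories.}
Applying \eqref{gronwall} to the difference of two solutions gives
$\abs{z-z'}\le C\abs{\gamma(t,u,z)-\gamma(t,u,z')}$. So for each $(t,u)$ the
set $\{z:\gamma(t,u,z)\in N\}$ is a Lipschitz image of a subset of $N$, and is
therefore null. By the theorems of Fubini and Rademacher, almost every pair
$(u,z)$ has the following property:
\begin{equation}\label{good}
 \text{for a.e.\ $t$, the map $\gamma$ is differentiable at $(t,u,z)$ and
 $\gamma(t,u,z)\notin N$.}
\end{equation}

\smallskip\noindent\emph{Step 2: the estimate.}
Fix such a pair. Let $X:=\sum_iu_iV_i$ and $A(t):=DX(\gamma(t,u,z))$, so that
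$\abs{A}\le C$ almost everywhere. By \eqref{good}, the ordinary chain rule
applies to $V(\gamma)$ and $W(\gamma)$ at almost every time. Thus, for any
column $Z$ of $V$ or $W$,
\begin{equation}\label{along}
 \frac{d}{dt}Z(\gamma)=DZ(\gamma)X(\gamma)=A\,Z(\gamma)+[X,Z](\gamma)
 \quad\text{for a.e. }t.
\end{equation}
For the same reason, the integrand in \eqref{ode} is differentiable in $u_j$
for almost every $s$. Its difference quotients are bounded, so by dominated
convergence $\p_{u_j}\gamma$ exists for \emph{every} $t$, and
\begin{equation}\label{variation}
 \p_{u_j}\gamma(t,u,z)
 =\int_0^t\bigl(A\,\p_{u_j}\gamma+V_j(\gamma)\bigr)\,ds.
\end{equation}
Now consider the defects
\[
 E_j(t):=t\,V_j(\gamma)-\p_{u_j}\gamma\quad(j\le p),\qquad
 F_k(t):=W_k(\gamma)\quad(k\le q).
\]
They are Lipschitz in $t$, and by \eqref{along} and \eqref{variation} they
satisfy, almost everywhere,
\[
 \dot E_j=AE_j+t\,[X,V_j](\gamma),\qquad
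 \dot F_k=AF_k+[X,W_k](\gamma).
\]
By Lemma~\ref{bracket} and \eqref{good}, both brackets are bounded by
$C\abs{F}$ for almost every $t$. Hence \eqref{gronwall} applies to $f=(E,F)$.
We have $E(0)=0$, and $\abs{F(0)}=\abs{W(z)}\le C\abs{z}$ by \eqref{split}.
Taking $t=1$, we conclude that
\begin{equation}\label{key}
 \abs{D\Phi_z(u)-V(\Phi_z(u))}+\abs{W(\Phi_z(u))}\le C\abs{z}
 \quad\text{for a.e. }(u,z)\in U\times Q.
\end{equation}

\smallskip\noindent\emph{Step 3: the limit.}
By Fubini's theorem there are points $z_m\to0$ for each of which \eqref{key}
holds for almost every $u$. The Lipschitz maps $\Phi_{z_m}$ converge uniformly
to $\Phi$. So \eqref{key} shows that the continuous function $W(\Phi)$
vanishes, and that $D\Phi_{z_m}\to V(\Phi)$ in $L^\infty(U)$. The weak
derivative of $\Phi$ is therefore the Lipschitz function $V(\Phi)$. Hence
$\Phi\in C^{1,1}$ and \eqref{eqleaf} holds everywhere.

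Finally, $Y=V\pi Y$ wherever $W=0$. At such points the columns of $V$, which
are independent because $\pi V=I$, form a basis of $P$. This gives the last
assertion.
\end{proof}

\subsection{Charts on the orbits}\label{global}

Since $Y$ is locally bounded, for every Euclidean neighborhood $G$ of a point
$y$ there is $\sigma>0$ such that
\begin{equation}\label{stay}
 \text{every subunit path starting at $y$ remains in $G$ up to time $\sigma$.}
\end{equation}
In particular, $d$ is a metric on each orbit and $\tau_d$ is at least as fine
as the Euclidean topology.

\begin{lemma}\label{chart}
The set $\Sigma:=\Phi(U)$ is a $\tau_d$-open subset of $\O^0$, and
$\pi:(\Sigma,\tau_d)\to U$ is a homeomorphism with inverse $\Phi$.
\end{lemma}

\begin{proof}
For $u,u'\in U$, the path $t\mapsto\Phi(u+t(u'-u))$, $0\le t\le1$, has
velocity $V(\Phi)(u'-u)$. This is a combination of the $Y_j$ with continuous
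coefficients bounded by $C\abs{u'-u}$. Rescaling time, we get
$d(\Phi(u),\Phi(u'))\le C\abs{u'-u}$. Thus $\Sigma\subset\O^0$ and $\Phi$ is
continuous for $\tau_d$. Its inverse $\pi|_\Sigma$ is continuous for the
Euclidean topology, hence for $\tau_d$.

To see that $\Sigma$ is open, let $y\in\Sigma$ and take $\sigma$ as in
\eqref{stay} for $G=B\cap\pi^{-1}(U)$. Let $\eta:[0,T]\to\R^n$ be subunit,
with $\eta(0)=y$, $T\le\sigma$ and $\dot\eta=Y(\eta)c$. We compare it with the
path $\zeta:=\Phi(\pi\eta)$, which lies in $\Sigma$ and also starts at $y$. By
\eqref{eqleaf} we have $\dot\zeta=V(\zeta)\pi\dot\eta$ and
$(I-V(\zeta)\pi)Y(\zeta)=W(\zeta)=0$. Therefore, almost everywhere,
\[
 \abs{\dot\eta-\dot\zeta}
 =\bigl|\bigl(I-V(\zeta)\pi\bigr)\bigl(Y(\eta)-Y(\zeta)\bigr)c\bigr|
 \le C\abs{\eta-\zeta},
\]
and $\eta=\zeta$ by \eqref{gronwall}. So $\Sigma$ contains every point $y'$
with $d(y,y')<\sigma$.
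\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\O$ be an orbit. Subunit paths are $1$-Lipschitz for $d$, so the metric
space $(\O,d)$ is connected. Apply Lemmas~\ref{leaf} and~\ref{chart} at each
$x_0\in\O$ and undo the translation. We obtain a chart
$y\mapsto\pi(y-x_0)$ on a $\tau_d$-open neighborhood of $x_0$, whose inverse
is a $C^{1,1}$ immersion into $\R^n$ with tangent spaces $P_y$. In particular
$\dim P_y$ is locally constant on $\O$, hence constant. The space $\O$ is
Hausdorff and, like every connected locally compact metric space, second
countable.

Each transition map is a $C^{1,1}$ map followed by an affine one, so the
charts form a $C^{1,1}$ atlas on $(\O,\tau_d)$. Read in a chart, the inclusion
$\O\to\R^n$ is the inverse of that chart. It is therefore an injective
$C^{1,1}$ immersion, and $T_y\O=P_y$ for all $y\in\O$.
\end{proof}

\end{document}
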